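\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}[section]
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\snr}{\mathsf{snr}}

\begin{document}

\title{Exact capacity results for the two-pair bi-directional relay downlink: the Gaussian broadcast channel with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the noisy two-pair bidirectional relay network when the bottleneck is the link from the relay to one user of each pair. The users can report back what they hear, so this network is the Gaussian broadcast channel with feedback. Its capacity region has been open since the work of Ozarow and Leung in 1984. For every power and all noise variances we determine two arcs of the boundary exactly. With equal noise variances, and at every SNR, the capacity region coincides with the Ozarow--Leung outer bound wherever one rate is at least four times the other. We also prove that linear feedback never achieves the whole capacity region. With equal variances it never achieves the sum capacity either, and the energy per bit can be lowered from $-1.59$~dB to $-2.35$~dB. The results come from one strategy, in which the relay rotates its signals and the choice of rotation carries an additional message. The middle part of the boundary remains open.
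\end{abstract}

\section{Introduction}

In two-way communication every terminal can adapt what it sends to what it has heard. How much this is worth has been a basic question since Shannon introduced the two-way channel \cite{Shannon}. Avestimehr, Khajehnejad, Sezgin and Hassibi \cite{AKSH} studied several pairs of users that exchange messages through one relay. In the deterministic model they showed that forwarding equations achieves the cut-set bound, with no adaptation by the users, and they posed the Gaussian version as the next problem. For two pairs it was solved to within a constant gap in \cite{SAKH}, and to within half a bit in \cite{Yuan}.

An exact solution meets a classical obstacle, even if only one link per pair is noisy. The users can return their received signals on the uplink, and the downlink becomes a Gaussian broadcast channel with feedback. Ozarow and Leung \cite{OL} showed that feedback enlarges the capacity region of this channel, using an extension of the Schalkwijk--Kailath scheme \cite{SK}. They also gave the standard outer bound. Their scheme was improved by control-theoretic methods in \cite{Elia,AMF}. Belhadj Amor, Steinberg and Wigger \cite{BSW} then found the region achieved by all linear-feedback schemes. It equals the feedback capacity region \cite{Ozarow} of the dual multiple access channel, which makes it a natural candidate for the capacity region. Linear feedback is known to achieve the sum capacity in the limit of high SNR \cite{GLSW}.

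Nonlinear schemes for general broadcast channels with feedback were given in \cite{SW,VP,WW}. The closest in spirit to ours is that of Wu and Wigger \cite{WW}, which uses the spare decoding ability of the stronger receiver. We know of no evaluation of these schemes that leaves the linear-feedback region when the noises are independent and the feedback is perfect.

In this paper we show that the Ozarow--Leung bound is exactly the capacity along two arcs, for all channel parameters. These arcs always extend beyond the linear-feedback region. Hence linear feedback is not optimal, and the duality between uplink and downlink fails once arbitrary feedback schemes are allowed. The reason is simple. A linear scheme usually leaves the received signals with a spectrum that is not flat. A receiver can then recognize whether it has correctly undone a rotation of its signal, so the rotation can carry information. Our description of linear schemes by filters and their zeros follows \cite{Elia,Kim}.

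Section \ref{sec:model} gives the model and the two earlier results that we use. Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:remark} discusses more than two pairs, and Section \ref{sec:conc} concludes.

\section{System model}\label{sec:model}

Two pairs $(A_1,B_1)$ and $(A_2,B_2)$ communicate through a full-duplex relay. When the relay sends $X_t$, user $B_k$ receives
\[
Y_{k,t}=X_t+Z_{k,t},\qquad Z_{k,t}\sim\mathcal N(0,N_k).
\]
All noise variables are independent. All other links are ideal. The messages from $B_k$ to $A_k$ are therefore unconstrained, and we study the rate $R_k$ from $A_k$ to $B_k$. Logarithms are natural.

\begin{defn}\textbf{(Codes and capacity region)}
The messages $M_1,M_2$ are independent and uniform, with rates $R_1,R_2$. The symbol $X_t$ is a function of both messages and of all outputs before time $t$. A code of length $n$ must satisfy $\mathbb E\sum_tX_t^2\le nP$. User $B_k$ decodes $M_k$ from its own outputs. The capacity region $\cC$ is the closure of the set of rate pairs achievable with vanishing error probability.
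\end{defn}

Let $N_0=N_1N_2/(N_1+N_2)$. The outer bound of \cite{OL} states that $\cC\subseteq\cO$, where $\cO$ is the set of nonnegative pairs with
\begin{align}
e^{2R_1}\left(N_0e^{2R_2}+N_1-N_0\right)&\le P+N_1,\label{eq:o1}\\
e^{2R_2}\left(N_0e^{2R_1}+N_2-N_0\right)&\le P+N_2.\label{eq:o2}
\end{align}
It is obtained by giving one receiver both outputs. This makes the channel physically degraded, and feedback is then useless \cite{EG}. Let $\Gamma_1$ and $\Gamma_2$ be the parts of $\cO$ where (\ref{eq:o1}) and (\ref{eq:o2}), respectively, hold with equality. The curve $\Gamma_k$ starts on the $R_k$ axis, and the two curves meet at a corner.

In a \emph{linear-feedback} scheme, $X_t$ is an arbitrary function of the messages plus a fixed linear combination of past outputs. By \cite{BSW}, such schemes achieve exactly the set $\cL$ of pairs with
\begin{align}
e^{2R_k}&\le 1+q_k(1-\rho^2),\qquad k=1,2,\label{eq:l1}\\
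e^{2(R_1+R_2)}&\le 1+q_1+q_2+2\rho\sqrt{q_1q_2},\label{eq:l2}
\end{align}
for some $\rho\in[0,1]$ and $q_1,q_2\ge0$ with $N_1q_1+N_2q_2=P$.

Put $\kappa=N_2/N_1$ and $\gamma=1+\kappa$. In the proofs we scale the channel so that $N_1=\gamma$ and $N_2=\kappa\gamma$. Then $N_0=\kappa$, and we can write
\[
Z_1=Z+D,\qquad Z_2=Z-\kappa D,
\]
where $Z$ and $D$ are independent white Gaussian noises of variances $\kappa$ and $1$. Through the feedback, the relay knows the past of both. With $x=e^{R_1}$ and $b=e^{R_2}$, the bound (\ref{eq:o1}) reads
\begin{equation}\label{eq:pxb}
P\ \ge\ P(x,b):=x^2(\kappa b^2+1)-\gamma .
\end{equation}

We identify a sequence $(Y_t)_{t\ge0}$ with the series $\sum_tY_tw^t$. A \emph{filter} is a real rational function with no pole in $|w|\le1$. We write $\av{\cdot}$ for the average over the circle $|w|=1$. The \emph{redundancy} of a power spectrum $\Phi$ is
\[
\Delta(\Phi)=\tfrac12\log\av{\Phi}-\tfrac12\av{\log\Phi}.
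\]
It equals $\frac12\av{\psi-1-\log\psi}$ with $\psi=\Phi/\av\Phi$. So it is positive unless $\Phi$ is constant. By Fatou's lemma it is also lower semicontinuous under $L^1$ convergence to a nonzero spectrum.

\section{Capacity region of the two-pair downlink}\label{sec:main}

We begin with the main result. The rest of the section is its proof.

\begin{thm}\label{thm:main}
Let $P,N_1,N_2>0$.
\begin{enumerate}
\item[(a)] For $k=1,2$, an arc of $\Gamma_k$ that starts on the $R_k$ axis lies on the boundary of $\cC$. This arc contains $\Gamma_k\cap\cL$, and it also contains points outside $\cL$. In particular $\cC\ne\cL$.
\item[(b)] Let $N_1=N_2$. Every point of $\cO$ with
\[
R_1\ge4R_2\quad\text{or}\quad e^{2R_1}-e^{R_1+R_2}\ge2
\]
belongs to $\cC$. The same holds with the indices exchanged.
\item[(c)] Let $N_1=N_2$ and $\snr=P/N_1$. The sum capacity is strictly larger than the largest sum rate in $\cL$. As $\snr\to0$ it is at least
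\[
\Big(\frac{7-\sqrt5}{4}-o(1)\Big)\frac{\snr}{2},
\]
while no sum rate in $\cL$ exceeds $\snr/2$.
\end{enumerate}
\end{thm}

At high SNR, part (b) leaves undecided only boundary points of $\cO$ with $|R_1-R_2|=O(\snr^{-1/2})$. The factor in part (c) is $1.19$, which lowers the energy per bit from $-1.59$~dB to $-2.35$~dB.

To describe the strategy, take two filters $S,F$ with $S(0)=F(0)=1$. Apart from a few initial symbols that carry the messages, the relay sends $(S-1)Z+(F-1)D$. This uses only past noise. The users receive
\begin{equation}\label{eq:outputs}
Y_1=SZ+FD,\qquad Y_2=SZ+(F-\gamma)D,
\end{equation}
with spectra
\[
\Phi_1=\kappa|S|^2+|F|^2,\qquad \Phi_2=\kappa|S|^2+|F-\gamma|^2 .
\]
The power spent is $\av{\Phi_1}-\gamma$. We write $\Delta_k=\Delta(\Phi_k)$. Our building block is the filter
\[
U_a(w)=\frac{1+aw}{1+w/a},\qquad a\ge1,
\]
which has constant modulus $a$ on the circle.

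As an example let $\kappa=1$ and $a>1$, and take
\begin{equation}\label{eq:example}
S=U_a(w)U_a(-w),\qquad F=1+\frac{(a-a^{-3})w}{1-w^2/a^2}.
\end{equation}
The noise in $Y_1$ vanishes at $w=-1/a$, and the noise in $Y_2$ vanishes at $w=1/a$. Each user can read a message of rate $\log a$ at its own point. We will see that this is the best sum rate of linear feedback. Three features of the example matter:
\begin{itemize}
\item Neither received spectrum is flat.
\item If many copies run in parallel, rotating the vector of their inputs changes neither the power nor the law of the noise.
\item A receiver that undoes the wrong rotations sees a flat spectrum, and so detects its mistake.
\end{itemize}
We call a scheme that sends a further message through the choice of rotations a \emph{rotation scheme}. At $\snr=1$ it raises the sum rate of the example from $0.567$ to $0.604$ bits. For comparison, the sum capacity without feedback is $0.5$ bits and the outer bound is $0.643$ bits.

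The next lemma shows that the smaller of the two redundancies can always be recovered in full.

\begin{lemma}\label{lem:rot}
Let $\Omega_1,\Omega_2\subset(-1,1)$ be finite sets with $S=F=0$ on $\Omega_1$, and $S=0$, $F=\gamma$ on $\Omega_2$. Put $r_k=\sum_{\omega\in\Omega_k}\log(1/|\omega|)$. If $P=\av{\Phi_1}-\gamma>0$, then
\[
\big(r_1+\min(\Delta_1,\Delta_2),\ r_2\big)\in\cC .
\]
\end{lemma}

\begin{IEEEproof}
We run $T$ copies of a linear scheme for $T$ steps $t=0,\dots,T-1$, and let $T\to\infty$. The sets $\Omega_1,\Omega_2$ are disjoint and do not contain $0$. Let $\Omega$ be their union, and fix a small $\epsilon>0$.

\emph{One copy.} For each $\omega\in\Omega_k$, a part of $M_k$ selects a point $\theta_\omega$ out of $\lfloor|\omega|^{-(1-\epsilon)T}\rfloor$ equally spaced points of $[0,1]$. Let $m$ be the polynomial of degree less than $|\Omega|$ with $m(\omega)=\theta_\omega$ on $\Omega$. Its coefficients are bounded. The input of the copy is
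\[
X=m+(S-1)Z+(F-1)D,
\]
and its expected energy is at most $TP+O(1)$. The outputs are those in (\ref{eq:outputs}), with $m$ added.

User $B_k$ estimates $\theta_\omega$ by $\sum_{t<T}Y_{k,t}\omega^t$. If the copy ran forever, the full series would equal $\theta_\omega$, because both noise coefficients vanish at $\omega$. The error is thus the tail of the series. It is a centered Gaussian variable with standard deviation $O(|\omega|^T)$. The points are at least $|\omega|^{(1-\epsilon)T}$ apart, so the error probability is doubly exponentially small in $T$. Hence all $T$ copies are decoded with high probability, and the rates tend to $(1-\epsilon)r_k$.

\emph{The rotations.} If $\min(\Delta_1,\Delta_2)=0$, no rotation is needed. Otherwise fix $0<R_0<\min(\Delta_1,\Delta_2)$. Let $W$ be a further part of $M_1$, with $\lfloor e^{T^2R_0}\rfloor$ values. For every value $i$ and step $t$, draw an independent, uniformly distributed $T\times T$ orthogonal matrix $Q_t(i)$. These matrices are part of the code.

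Let $\mathbf X_t\in\mathbb R^T$ collect the inputs of the copies at step $t$. The relay sends $Q_t(W)\mathbf X_t$ in $T$ channel uses. It learns the two noise vectors by feedback, multiplies them by $Q_t(W)^\top$, and uses the results as the noises of the copies. These noises have the original law, whatever the matrices and messages are. So the copies run exactly as above. If $\mathbf Y_t$ collects their outputs for user $B_k$, this user receives $\tilde{\mathbf Y}_t=Q_t(W)\mathbf Y_t$. It remains to show that each user can find $W$.

\emph{Finding the rotations.} By the Szeg\H{o}--Kolmogorov formula \cite{GS}, the infimum of $\av{|c|^2\Phi_k}$ over real polynomials $c$ with $c(0)=1$ is $\exp\av{\log\Phi_k}$. So we can choose such a polynomial $c=\sum_jc_jw^j$ and numbers $u,v$ with
\[
\av{|c|^2\Phi_k}<u<v<\av{\Phi_k},\qquad R_0<\tfrac12\log(v/u).
\]
For $t$ beyond a constant, the entries of $\mathbf Y_t$ are i.i.d.\ centered Gaussians, with variance increasing to $\av{\Phi_k}$. The entries of $\sum_jc_j\mathbf Y_{t-j}$ are also i.i.d.\ centered Gaussians, with variance at most $\av{|c|^2\Phi_k}$. By the Chernoff bound there is a constant $t_0$ such that, with probability tending to one,
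\begin{equation}\label{eq:test}
\|\mathbf Y_t\|^2\ge Tv,\qquad \Big\|\sum_jc_j\mathbf Y_{t-j}\Big\|^2\le Tu
\end{equation}
for all $t_0\le t<T$. The user accepts $i$ if the vectors $Q_t(i)^\top\tilde{\mathbf Y}_t$ satisfy (\ref{eq:test}) for all these $t$. The true value is accepted with high probability.

Now let $i\ne W$, and condition on the received vectors. The vectors $Q_t(i)^\top\tilde{\mathbf Y}_t$ are then independent and uniform on spheres. For $i$ to be accepted, the sphere at each step $t\ge t_0$ must have radius at least $\sqrt{Tv}$. The vector must also lie in a ball of radius $\sqrt{Tu}$ whose center is fixed by the earlier vectors. Such a ball meets the sphere in a cap of angular radius $\alpha<\pi/2$ with $\sin\alpha\le\sqrt{u/v}$. The cap has measure at most $(\sin\alpha)^{T-1}$. Hence the probability that some wrong value is accepted is at most
\[
e^{T^2R_0}\,(u/v)^{(T-1)(T-t_0)/2}\longrightarrow0 .
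\]

Both users therefore find $W$, undo the rotations and decode the copies. Some fixed choice of the matrices has an error probability no larger than the average. The expected energy is at most $T^2P+O(T)$ for every choice, so appending $O(T)$ silent channel uses meets the power constraint. Finally let $\epsilon\to0$ and $R_0\to\min(\Delta_1,\Delta_2)$.
\end{IEEEproof}

We now choose filters that meet the outer bound. Call a pair $(x,b)$ with $x,b>1$ \emph{tight} if $(\log x,\log b)$ is achievable with power $P(x,b)$, the least power allowed by (\ref{eq:pxb}).

\begin{lemma}\label{lem:tight}
Let $F$ be a filter whose zeros in $|w|<1$ are real and simple, with
\[
F(0)=1,\qquad F(1/b)=\gamma,\qquad \av{|F|^2}=x^2 .
\]
Put $S=F(w)U_b(-w)$ and $s^2=\kappa b^2+1$, so that
\begin{equation}\label{eq:spectra}
\Phi_1=s^2|F|^2,\qquad \Phi_2=s^2|F|^2-2\gamma\operatorname{Re}F+\gamma^2 .
\end{equation}
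If $\Delta_2\ge\Delta_1$, then $(x,b)$ is tight.
\end{lemma}

\begin{IEEEproof}
Apply Lemma \ref{lem:rot} with $\Omega_2=\{1/b\}$, and with $\Omega_1$ the set of zeros of $F$ in $|w|<1$. The power is $s^2x^2-\gamma=P(x,b)$, and $r_2=\log b$. Jensen's formula gives $\av{\log|F|}=r_1$. Hence $\Delta_1=\log x-r_1$, and the first user gets rate $r_1+\Delta_1=\log x$.
\end{IEEEproof}

We use two families of filters. Since $U_a(1/b)=a(a+b)/(ab+1)$, we have $U_x(1/b)\ge\gamma$ exactly when
\begin{equation}\label{eq:lin}
x^2-\kappa xb\ge\gamma .
\end{equation}

\emph{Case 1: (\ref{eq:lin}) holds.} Take $F=U_{x/\lambda}(w)U_\lambda(-w)$ with $1\le\lambda\le\min(x,b)$. The value $F(1/b)$ is at least $\gamma$ at $\lambda=1$, and less than $1$ at $\lambda=\min(x,b)$. So it equals $\gamma$ for some $\lambda$. On the circle $|F|=x$, so $\Delta_1=0$ and $(x,b)$ is tight.

This case needs no rotations. Its points lie in $\cL$, and their optimality can also be obtained by comparing \cite{BSW} with \cite{OL}.

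\emph{Case 2: (\ref{eq:lin}) fails and $x^2>1+\kappa^2(b^2-1)$.} For $1\le a\le x$ put
\begin{equation}\label{eq:F}
\begin{split}
g&=\frac{\gamma+\kappa ab-a^2}{a+b},\\
F&=U_aG,\qquad G=1+\frac ga\cdot\frac{(b-1/b)w}{1-w/b}.
\end{split}
\end{equation}
Then $F(1/b)=U_a(1/b)(1+g/a)=\gamma$. As $U_a(1/b)\ge1$, this gives $g/a\le\kappa$. The numerator of $g$ is concave in $a$ and positive at $a=1$ and $a=x$, so $g>0$. Also $\av{|G-1|^2}=(g/a)^2(b^2-1)$. The requirement $\av{|F|^2}=x^2$ therefore becomes
\begin{equation}\label{eq:norm}
a^2+g^2(b^2-1)=x^2 .
\end{equation}
At $a=1$ we have $g=\kappa$, and the left side is less than $x^2$. At $a=x$ it is larger. So (\ref{eq:norm}) has a solution $a\in(1,x)$.

If $g(b-1)<a$, then $G$ has no zero in $|w|\le1$. In that case the only zero of $F$ in the disc is $-1/a$, and
\begin{equation}\label{eq:d1}
\Delta_1=\log(x/a).
\end{equation}
It remains to compare this with $\Delta_2$. The next lemma shows that every tight pair found in this way is out of reach of linear feedback.

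\begin{lemma}\label{lem:lin}
Let $P=P(x,b)$ with $x\ge1$ and $b>1$. If $(\log x,\log b)\in\cL$, then (\ref{eq:lin}) holds.
\end{lemma}

\begin{IEEEproof}
Put $y=1+q_1(1-\rho^2)$, so $y\ge x^2$. By (\ref{eq:l2}) and the Cauchy--Schwarz inequality, with $1/N_1+1/N_2=1/\kappa$,
\begin{align*}
x^2b^2&\le y+(\rho\sqrt{q_1}+\sqrt{q_2})^2\\
&\le y+\frac{N_1\rho^2q_1+N_2q_2}{\kappa}=x^2b^2+\frac{x^2-y}{\kappa}.
\end{align*}
So $y=x^2$ and both steps are equalities. This gives $\rho\sqrt{q_1}=\kappa\sqrt{q_2}$, and then
\[
\gamma^2q_2=x^2(b^2-1),\qquad q_1=x^2-1+\kappa^2q_2 .
\]
Now (\ref{eq:l1}) with $k=2$ reads $b^2-1\le q_2(x^2-1)/q_1$, that is, $\gamma^2q_1\le x^2(x^2-1)$. Substituting for $q_1$ gives $(x^2-\gamma)^2\ge\kappa^2x^2b^2$. Since $\gamma-x^2\le\kappa<\kappa xb$, this is (\ref{eq:lin}).
\end{IEEEproof}

To evaluate redundancies we use a standard consequence of spectral factorization.

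\begin{lemma}\label{lem:fact}
Let $\Psi=\psi_0+\psi_1(w+w^{-1})+\psi_2(w^2+w^{-2})$ have real coefficients and be positive on the circle, with $\psi_2\le0$. Then $\exp(\frac12\av{\log\Psi})$ is the unique positive solution $p$ of
\[
p+\frac{\psi_2}{p}=\frac{\sqrt{\Psi(1)}+\sqrt{\Psi(-1)}}2,
\]
and the left side is increasing in $p$.
\end{lemma}

\begin{IEEEproof}
By the Fej\'er--Riesz theorem \cite{GS}, $\Psi=|p_0+p_1w+p_2w^2|^2$ for a real polynomial with $p_0>0$ and no zero in $|w|\le1$. Then $\av{\log\Psi}=2\log p_0$ and $\psi_2=p_0p_2$. Also $\sqrt{\Psi(\pm1)}=p_0\pm p_1+p_2$.
\end{IEEEproof}

We can now prove the three parts of Theorem \ref{thm:main}. Points of $\cO$ with $R_2=0$ are achievable by single-user coding, so in (a) and (b) we take $b>1$.

\begin{IEEEproof}[Proof of (a)]
By symmetry it is enough to treat $\Gamma_1$. Along the curve $P(x,b)=P$, as $b$ increases, $x$ decreases and $xb$ increases. So the left side of (\ref{eq:lin}) is strictly decreasing. Let $b_0$ be the largest $b\ge1$ at which (\ref{eq:lin}) holds, or $b_0=1$ if there is none. Let $x_0>1$ be the corresponding value of $x$.

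The points with $b\le b_0$ are achievable by Case 1. The points with $b>b_0$ are outside $\cL$ by Lemma \ref{lem:lin}. It remains to show that all points with $b$ slightly above $b_0$ are tight.

These points fall under Case 2, because $x_0^2>1+\kappa^2(b_0^2-1)$. This is clear if $b_0=1$. Otherwise (\ref{eq:lin}) gives $x_0>\kappa b_0$, and then $x_0^2>\gamma+\kappa^2b_0^2$.

We claim that, as $b\downarrow b_0$, a solution $a$ of (\ref{eq:norm}) can be chosen with $a\to x_0$. If $b_0=1$, every solution has this property, since $g$ is bounded. If $b_0>1$, then $g$ vanishes at $(a,b)=(x_0,b_0)$. So for any $a'<x_0$ close enough to $x_0$, the left side of (\ref{eq:norm}) at $(a',b_0)$ is
\[
a'^2+O\big((x_0-a')^2\big)<x_0^2 .
\]
By continuity, (\ref{eq:norm}) has a solution in $(a',x)$ for all $b$ close to $b_0$. This proves the claim.

By (\ref{eq:norm}) we now have $g^2(b^2-1)\to0$. Hence $g(b-1)\to0$, and (\ref{eq:d1}) gives $\Delta_1\to0$. Moreover $G\to1$ and $F\to U_{x_0}$ in $L^2$. By (\ref{eq:spectra}), $\Phi_2$ converges in $L^1$ to
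\[
(\kappa b_0^2+1)x_0^2-2\gamma\operatorname{Re}U_{x_0}+\gamma^2 ,
\]
which is not constant. So $\liminf\Delta_2>0$, and Lemma \ref{lem:tight} applies for all $b$ close enough to $b_0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (b)]
Here $\kappa=1$, $\gamma=2$ and $s^2=b^2+1$. A point of $\cO$ has $P(x,b)\le P$, so it suffices to show that $(x,b)$ is tight. If $x^2-xb\ge2$, this is Case 1. So let $x\ge b^4$ and $x^2-xb<2$, and take $F$ from Case 2.

We first bound the parameters. From $b^8-b^5<2$ we get $b<1.22$, and then $a<x<2.16$. We have the identities
\begin{equation}\label{eq:g}
g=2-a+\frac{2(a-1)(b-1)}{a+b}
\end{equation}
and $1-g=(a-1)(a+2-b)/(a+b)$. So $0<g\le1$ and $a+g\ge2$. In particular (\ref{eq:d1}) holds. By (\ref{eq:norm}),
\begin{equation}\label{eq:alow}
a^2-1\ge b^8-b^2\ge3b^4(b^2-1).
\end{equation}

The two spectra have the same average, and $\av{\log\Phi_1}=2\log(sa)$. So we must show $\av{\log\Phi_2}\le2\log(sa)$. Let $d=(1+w/a)(1-w/b)$, for which $\av{\log|d|}=0$. Apply Lemma \ref{lem:fact} to
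\[
\Psi=|d|^2\Phi_2=b^2|Fd|^2+|2d-Fd|^2 .
\]
The coefficient of $w^2$ in $Fd$ is $(g(b^2-1)-a)/b$. Therefore
\[
b\psi_2=(b^2-1)\big(g(b^2-1)-a\big)-2/a<0 ,
\]
and it suffices to prove
\begin{equation}\label{eq:goal}
\sqrt{\Psi(1)}+\sqrt{\Psi(-1)}\le2sa+\frac{2\psi_2}{sa}.
\end{equation}

We have $F(1)=a+g(b+1)$ and $F(-1)=-a+g(b-1)$. Put
\[
y_+=s^2F(1)-2,\qquad y_-=2-s^2F(-1).
\]
Both are positive, and $s^2\Phi_2(\pm1)=y_\pm^2+4b^2$. Hence $s\sqrt{\Phi_2(\pm1)}\le y_\pm+2b^2/y_\pm$. Also $ab\,d(\pm1)=(a\pm1)(b\mp1)$, and direct expansion gives
\begin{multline*}
(a+1)(b-1)y_++(a-1)(b+1)y_-\\
=2s^2a^2b+2b\psi_2+4g(b^2-1)-4(b-1/a).
\end{multline*}
Multiplying (\ref{eq:goal}) by $sab$, we see that it follows from
\begin{multline}\label{eq:goal2}
\frac{(a+1)(b-1)b^2}{y_+}+\frac{(a-1)(b+1)b^2}{y_-}\\
+2g(b^2-1)\le2(b-1)+2\Big(1-\frac1a\Big).
\end{multline}

Since $F(1)\ge\max(2,a)$, we have $y_+\ge b^2\max(2,a)$. So the first term of (\ref{eq:goal2}) is at most $\frac32(b-1)$. Next,
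\[
y_-\ge s^2a+2-s^2(b-1)\ge s^2a+1.45\ge a\big(b^2+\tfrac53\big),
\]
and $b+1\le\frac34(b^2+\frac53)$. So the second term is at most $\frac34b^2(1-1/a)$. As $\frac12(b-1)\ge\frac15(b^2-1)$, it is enough to show
\[
\big(2g-\tfrac15\big)(b^2-1)\le\big(2-\tfrac34b^2\big)\frac{a^2-1}{a(a+1)} .
\]
Use (\ref{eq:alow}), and the bound $b^2(2-\frac34b^2)\ge\frac54$ for $1\le b^2\le\frac53$. The task reduces to
\begin{equation}\label{eq:goal3}
a(a+1)\big(2g-\tfrac15\big)\le\tfrac{15}4b^2 .
\end{equation}

By (\ref{eq:g}), the left side is at most
\[
a(a+1)(3.8-2a)+4a(a-1)(b-1).
\]
The cubic is concave for $a\ge1$. At $a=1.15$ its value is below $3.71$ and its slope is $0.005$. So for $a\le1.9$ the cubic is below $\frac{15}4$, and the second term is at most $7(b-1)\le\frac{15}4(b^2-1)$. For $1.9<a<2.16$ the cubic is negative and the second term is below $3$. This proves (\ref{eq:goal3}), and Lemma \ref{lem:tight} shows that $(x,b)$ is tight.
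\end{IEEEproof}

\begin{IEEEproof}[Proof of (c)]
Use the filters (\ref{eq:example}), with $\Omega_1=\{-1/a\}$ and $\Omega_2=\{1/a\}$. Here $|S|=a^2$ on the circle and $\av{|F|^2}=1+a^2-a^{-2}$. So
\[
\snr=\frac P2=\frac{(a^4-1)(a^2+1)}{2a^2},
\]
and every positive $\snr$ arises from some $a>1$. We have $\Phi_2(w)=\Phi_1(-w)$. Since $F(\pm1)=1\pm(a+1/a)$, these spectra are not constant. Lemma \ref{lem:rot} gives the sum rate $2\log a+\Delta_1$, with $\Delta_1>0$.

By (\ref{eq:l1}), (\ref{eq:l2}) and the inequality of arithmetic and geometric means, every sum rate in $\cL$ is at most
\[
\min\Big\{\tfrac12\log\big(1+\snr(1+\rho)\big),\ \log\big(1+\tfrac{\snr}2(1-\rho^2)\big)\Big\}
\]
for some $\rho$. The first entry increases with $\rho$ and the second decreases. Both equal $2\log a$ at $\rho=(a^2-1)/(a^2+1)$. So no sum rate in $\cL$ exceeds $2\log a$. The second entry also shows that none exceeds $\snr/2$.

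Finally apply Lemma \ref{lem:fact} to $\Psi=|1-w^2/a^2|^2\Phi_1$. It gives $\Delta_1=\frac12\log(P+2)-\log p$, where
\[
p-\frac{a^2+a^{-2}}p=\frac{1-a^{-2}}2\sum_\pm\sqrt{a^4+(a+a^{-1}\pm1)^2}.
\]
Let $a=1+\epsilon$. Up to $O(\epsilon^2)$ we have $\snr=4\epsilon$ and $p=\sqrt2\,(1+\frac{1+\sqrt5}2\epsilon)$. Hence $\Delta_1=\frac{3-\sqrt5}2\epsilon+O(\epsilon^2)$, and the sum rate is $\frac{7-\sqrt5}2\epsilon+O(\epsilon^2)$, as claimed.
\end{IEEEproof}

\section{Remark}\label{sec:remark}

The gain of the rotation scheme at low SNR grows with the number of pairs. Take $M$ pairs with equal noise variances $N$, and put $a^2=1+P/N$. Serve the users one at a time, in $M$ equal blocks, with the single-user scheme $S=F=U_a$. The user being served gets its full capacity $\log a$ and sees a flat spectrum. Every other user sees the spectrum $\Phi=N(1+|U_a-1|^2)$.

Let one message $W$ choose the rotations in all blocks. Each user applies the test (\ref{eq:test}) in the $M-1$ blocks meant for the others, and the probabilities of false acceptance multiply. This gives the sum rate
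\[
\log a+\Big(1-\frac1M\Big)\Delta(\Phi).
\]
Lemma \ref{lem:fact}, applied to $|1+w/a|^2\Phi$, shows that $\Delta(\Phi)/\log a\to(3-\sqrt5)/2$ as $a\to1$. With many pairs the sum rate at low SNR thus approaches $(5-\sqrt5)/2\approx1.38$ times the sum capacity without feedback. The corresponding energy per bit is about $-3.0$~dB. The extra rate comes entirely from what each user overhears of the other pairs.

\section{Conclusions}\label{sec:conc}

We studied the Gaussian broadcast channel with feedback, which is the downlink of the two-pair bidirectional relay network with ideal return links. For all parameters we found two arcs of the boundary of its capacity region. With equal noise variances the region is now known exactly whenever the two rates differ by a factor of at least four. This factor was chosen to keep the estimates short. We also showed that linear feedback never achieves the whole region, and with equal variances never achieves the sum capacity.

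We have not determined the boundary near the corner of the outer bound, and so the sum capacity is still unknown. With equal noise variances and in the limit of low SNR, it lies between $(7-\sqrt5)/4$ and $4/3$ times its value without feedback.

\end{document}
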